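\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\parskip 10pt plus 1pt
\title{On the Finite-Order Harmonic Oscillator Realisations of q-Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Realisations of $d$ bosonic q-oscillators ($q>0$, $q\neq1$) by $m$ ordinary
oscillators are studied with no assumed relation between the two sets of
number operators. If the q-oscillators create or destroy boundedly many
ordinary quanta, then $m\geq d$. For $m=d$ the finite-particle states split
into finitely many irreducible representations with diagonal number
operators, and their number obeys a sharp bound. This fails for $m>d$ and for
$q=1$. All realisations of finite order with $m=d$ are given explicitly. The
known general solution is the one-mode case of order one.
\end{abstract}
\newpage

The q-oscillators of Macfarlane and Biedenharn$^{1}$ are the building blocks
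of Jordan-Schwinger constructions for quantum algebras, and it was noticed
early that they can be expressed through ordinary oscillators$^{2}$.
Gangopadhyay and Isaev$^{3}$ solved for the general expression of this kind
under the extra conditions $[\hat N,N]=0$ and $[\hat N,a]=-a$, which tie the
q-oscillator to the ordinary number operator $\hat N$. There are also
multimode maps that preserve number operators$^{4}$, and multiboson
realisations in which $\hat N$ is lowered by a fixed integer$^{5}$. The
irreducible representations with diagonal $N$ have been classified$^{6}$, and
Schr\"odinger realisations are known in which $N$ has continuous
spectrum$^{7}$. As far as we know, every earlier classification of harmonic
oscillator realisations starts from an assumed relation between $N$ and
$\hat N$. Our aim is to do without one. We let $a$ be any sum of terms that
create or destroy up to $w$ ordinary quanta. With as many ordinary oscillators
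as q-oscillators, we show that the equations themselves force $N$ to be
diagonalisable on the finite-particle states. We then find all solutions in
which $a$ and $N$ are both of finite order. The solution of Ref.3 is the case
$w=1$, and new families appear at $w=2$ and $w=3$.

A system of $d$ independent q-oscillators is defined by
$$a_ia_i^{\dagger}-qa_i^{\dagger}a_i=q^{-N_i}~,~~N_i^{\dagger}=N_i\eqno(1)$$
$$N_ia_i^{\dagger}=a_i^{\dagger}(N_i+1)~,~~
q^{-N_i}a_i^{\dagger}=q^{-1}a_i^{\dagger}q^{-N_i}\eqno(2)$$
for $i=1,\dots,d$, where operators with different $i$ commute. We take $q>0$,
$q\neq1$, and write $[x]=(q^x-q^{-x})/(q-q^{-1})$. (For non-real $q$ on the
unit circle the numbers $[n]$ change sign, and the square roots in Ref.3 cease
to be real.)

Let $\hat a_1,\dots,\hat a_m$ be ordinary oscillators with occupation states
$|n\rangle$, $n\in\mathbb N^m$, where $\mathbb N=\{0,1,\dots\}$. For any integer
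vector put $|n|=\sum_l|n_l|$. Let $D$ be the space of finite linear
combinations of the $|n\rangle$, and $D_r$ the span of those with $|n|\leq r$.
A {\it realisation} is a set of operators $a_i,a_i^{\dagger},N_i$ that map $D$
into itself, have the indicated adjoints on $D$, and satisfy the above
relations there. The operator $L_i=q^{-N_i}$ is formed from some self-adjoint
extension of $N_i$ and is required to be defined on $D$. By $(1)$ it preserves
$D$.

We say that the realisation has {\it degree} at most $w$, with $w\geq1$, if
$$a_iD_r\subset D_{r+w}~,~~a_i^{\dagger}D_r\subset D_{r+w}\eqno(3)$$
for all $i$ and $r$. This puts no bound on $N_i$. An operator $X$ has
{\it order} at most $v$ if $\langle n'|X|n\rangle=0$ for $|n'-n|>v$.
Equivalently,
$$X=\sum_{|\alpha|+|\beta|\leq v}\hat a^{\dagger\alpha}
f_{\alpha\beta}(\hat N_1,\dots,\hat N_m)\,\hat a^{\beta}\eqno(4)$$
in multi-index notation, with arbitrary functions $f_{\alpha\beta}$. If the
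$a_i$ have order at most $w$ then $(3)$ holds, and for $m=1$ the converse is
also true.

Each $L_i$ is injective by the spectral theorem. Each $a_i^{\dagger}$ is
injective on $D$, because $(1)$ gives
$$\|a_i^{\dagger}\psi\|^2=q\|a_i\psi\|^2+\langle\psi,L_i\psi\rangle>0
~~~{\rm for}~~\psi\neq0\eqno(5)$$

Consider a realisation of degree at most $w$ with $m\leq d$. We first show that
every $\psi\in D$ is a finite sum of eigenvectors of $N_1$. The dimension count
below is modelled on Joseph's proof of the Bernstein inequality$^{8}$, which
has analogues for quantum Weyl algebras$^{9}$. What we add is the use of the
algebraic independence of $x$ and $q^{-x}$ to control $N_1$.

Let $B_0\subset B_1\subset\dots$ be subspaces of $D$ with
$$\dim B_r\leq(2r+1)^m~,~~a_iB_r\subset B_{r+w}~,~~
a_i^{\dagger}B_r\subset B_{r+w}\eqno(6)$$
For the present take $B_r=D_r$; another choice will be needed later. Put
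$b=(112d^2w^2)^d$ and choose $k$ so that
$$\psi,~N_1\psi,~\dots,~N_1^{b}\psi\in B_k\eqno(7)$$
Let the multi-indices $\alpha,\gamma,\delta,\epsilon$ range over
$\{0,\dots,k\}^d$, and let $V$ be the span of the vectors
$L^{\epsilon}a^{\dagger\delta}\psi$. By $(1)$ we have
$L_iB_r\subset B_{r+2w}$. Hence for $0\leq\beta\leq b$
$$N_1^{\beta}L^{\epsilon}a^{\dagger\delta}\psi
=L^{\epsilon}a^{\dagger\delta}(N_1+\delta_1)^{\beta}\psi\in B_{4dwk}$$
So $V\subset B_{4dwk}$, and each of the $(b+1)(k+1)^{2d}$ monomials
$a^{\dagger\alpha}L^{\gamma}N_1^{\beta}$ maps $V$ into $B_{7dwk}$. The space of
all linear maps from $V$ to $B_{7dwk}$ has dimension at most
$$(8dwk+1)^m(14dwk+1)^m\leq b(k+1)^{2d}$$
There are therefore polynomials $P_{\alpha}$, not all zero, such that
$$\sum_{\alpha}a^{\dagger\alpha}P_{\alpha}(L_1,\dots,L_d,N_1)\,
L^{\epsilon}a^{\dagger\delta}\psi=0
~~~{\rm for~all}~~\epsilon,\delta\eqno(8)$$
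Moving $L^{\epsilon}$ to the left with $(2)$ and cancelling it gives
$$\sum_{\alpha}q^{\alpha\cdot\epsilon}\,a^{\dagger\alpha}P_{\alpha}\,
a^{\dagger\delta}\psi=0\eqno(9)$$
The matrix $(q^{\alpha\cdot\epsilon})$ is a tensor power of the Vandermonde
matrix with distinct nodes $1,q,\dots,q^k$, so it is invertible. Each term of
$(9)$ thus vanishes, and $(5)$ gives $P_{\alpha}a^{\dagger\delta}\psi=0$.

Now take a nonzero $P_{\alpha}$ and write it as
$\sum_{\gamma}L^{\gamma}p_{\gamma}(L_1,N_1)$, summed over $\gamma$ with
$\gamma_1=0$. For $\delta_1=0$ we can move $a^{\dagger\delta}$ to the left and
cancel it, which leaves
$$\sum_{\gamma}q^{-\gamma\cdot\delta}L^{\gamma}p_{\gamma}(L_1,N_1)\psi=0$$
The Vandermonde argument applies again, so every $p_{\gamma}(L_1,N_1)$
annihilates $\psi$. We have obtained a polynomial $p\neq0$, of degree at most
$k$ in its first variable and $b$ in its second, with
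$$p(q^{-N_1},N_1)\psi=0\eqno(10)$$
A nonzero real exponential polynomial $\sum_{h=0}^{k}c_h(x)q^{-hx}$ with
$\deg c_h\leq b$ has fewer than
$$K=(k+1)(b+1)\eqno(11)$$
real zeros$^{10}$. Apply this to the real or the imaginary part of
$p(q^{-x},x)$. By $(10)$, the spectral measure of $N_1$ in the state $\psi$ is
carried by fewer than $K$ points. By Lagrange interpolation, each spectral
component of $\psi$ is obtained by applying to $\psi$ a polynomial in $N_1$ of
degree less than $K$. In particular it lies in $D$.

The same holds for every $N_i$, and these operators commute on $D$. Hence $D$
is an orthogonal algebraic direct sum
$$D=\bigoplus_{\lambda\in\mathbb R^d}D^{\lambda}~,~~
N_i=\lambda_i~~{\rm on}~~D^{\lambda}\eqno(12)$$

Let us next bound the multiplicities. Let $E$ be a nonzero subspace of
$D^{\lambda}\cap D_c$ for some $c$. For $\alpha\in\mathbb N^d$ with
$|\alpha|\leq k$, the spaces $a^{\dagger\alpha}E$ have the same dimension as $E$.
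They lie in the different eigenspaces $D^{\lambda+\alpha}$, and all lie in
$D_{c+wk}$. So
$$\binom{k+d}{d}\dim E\leq\binom{c+wk+m}{m}\eqno(13)$$
Letting $k\to\infty$ shows that $m<d$ is impossible. From now on $m=d$, and
$(13)$ gives $\dim D^{\lambda}\leq w^d$.

The operators $M_i=a_i^{\dagger}a_i$ commute with each other and with all the
$N_i$, so they can be diagonalised in each $D^{\lambda}$. Let $\phi$ be a common
eigenvector. Look at one mode, drop its index, and let $(\lambda,\mu)$ be the
eigenvalues of $(N,M)$ on $\phi$. By $(1)$ and $(2)$, $a^{\dagger}\phi$ has
eigenvalues $(\lambda+1,\,q\mu+q^{-\lambda})$. If $\mu=0$ then $a\phi=0$.
Otherwise $a\phi$ is an eigenvector, obtained by running the same recursion
backwards. So $\phi$ generates a {\it chain} of orthonormal vectors $|j)$ with
$$N|j)=(j+\nu)|j)~,~~a^{\dagger}|j)=\sqrt{F(j+1)}\,|j+1)~,~~M|j)=F(j)|j)
\eqno(14)$$
where $F(j+1)-qF(j)=q^{-j-\nu}$. This recursion is the one solved in Ref.3:
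$$F(j)=\frac{q^{j}\Phi_1-q^{-j}\Phi_2}{q-q^{-1}}~,~~\Phi_2=q^{-\nu}~,~~
\Phi_1\in\mathbb R\eqno(15)$$
Either the chain has a lowest vector, where $F$ vanishes and which we label
$j=0$, or $F(j)>0$ for all integers $j$. In the second case the limit
$j\to-\infty$ requires $q<1$ and $\Phi_1\leq0$, and a shift of $j$ brings $\nu$
into $[0,1)$. The two possibilities are the known ones$^{6}$:
$${\rm Fock~chain:}~~~j\in\mathbb N~,~~\Phi_1=\Phi_2~,~~\nu\in\mathbb R
\eqno(16a)$$
$${\rm bilateral~chain:}~~~j\in\mathbb Z~,~~q<1~,~~\Phi_1\leq0~,~~0\leq\nu<1
\eqno(16b)$$

Since different modes commute, $\phi$ generates under all of them a tensor
product of $d$ chains. We call this irreducible representation a
{\it component}. The $D^{\lambda}$ are finite-dimensional, so $D$ is the direct
sum of the component and its orthogonal complement in $D$. That complement is
again invariant, and the construction can be repeated in it.

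Suppose $T$ components have been split off. Let the $t$-th have $z_t$ bilateral
chains and basis $|t,j)$, where $j$ runs over a product $\Lambda_t$ of copies
of $\mathbb N$ and $\mathbb Z$. Choose $c$ so that all $|t,0)$ lie in $D_c$. Then
$|t,j)\in D_{c+w|j|}$. The set $\Lambda_t$ has $2^{z_t}k^d/d!+O(k^{d-1})$
points with $|j|\leq k$, while $\dim D_{c+wk}=w^dk^d/d!+O(k^{d-1})$. Therefore
$$\sum_{t=1}^{T}2^{z_t}\leq w^d\eqno(17)$$
In particular the splitting exhausts $D$ after finitely many steps.

Conversely, any $T$ components can be realised together. Fold each bilateral
chain onto $\mathbb N$ by $j\mapsto2j$ for $j\geq0$ and $j\mapsto-2j-1$ for
$j<0$. Then interleave the components in the first mode by
$n_1\mapsto Tn_1+t-1$, as in the Brandt-Greenberg construction$^{5}$. The $N_i$
become diagonal and the $a_i$ have order at most $2T$.

Equality in $(17)$ is attained for every $d$ and $w$: put one product of Fock
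chains on each of the $w^d$ residue classes of $n$ modulo $w$. For $d=1$ let
$S=\sum_t2^{z_t}$. Give one residue class modulo $S$ to each Fock chain, and
two classes, joined at their lowest states, to each bilateral chain. Then $a$
has order at most $S$. This establishes our first result.

{\bf Theorem 1.} {\it Let $q>0$, $q\neq1$. A realisation of $d$ q-oscillators
by $m$ ordinary oscillators of degree at most $w$ requires $m\geq d$. If $m=d$,
then $D$ is a finite orthogonal sum of tensor products of the chains $(16)$,
and $(17)$ holds. Every finite sum of such products occurs for some $w$, and
the bound $(17)$ is attained for all $d$ and $w$. For $d=m=1$, a sum occurs
with degree at most $w$ if and only if it satisfies $(17)$.}

Consider the case $w=1$. By $(17)$ there is one component and all its chains
are of Fock type. So $D$ can be identified with the polynomials in
$x_1,\dots,x_d$, with $a_i^{\dagger}$ acting as multiplication by $x_i$ and $1$
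the lowest vector. Let $g$ be the polynomial corresponding to the ordinary
vacuum. The vectors $x^{\alpha}g$ with $|\alpha|\leq k$ are independent and lie
in $D_k$, so by dimension they span it. Hence $g$ divides every polynomial and
is a constant. It follows that $D_k$ is spanned by the $|j)$ with $|j|\leq k$,
and therefore
$$a_i=U\hat a_i\sqrt{\frac{q^{-\nu_i}[\hat N_i]}{\hat N_i}}\,U^{\dagger}~,~~
N_i=U\hat N_iU^{\dagger}+\nu_i\eqno(18)$$
where $U$ is any unitary operator that conserves the total number of quanta.

For $d=1$ such a $U$ is a phase depending on $\hat N$. The extra conditions of
Ref.3 are thus automatic for every tridiagonal $a$, and $(18)$ is the solution
found there, with $\Phi_1=\Phi_2$. Ref.3 also allows $\Phi_1\neq\Phi_2$, but in
that case its formula violates $(1)$ on the vacuum, since $\hat a|0\rangle=0$
forces $F(0)=0$. Theorem 1 shows where the second parameter belongs: it needs
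$q<1$ and degree at least two. For any $F$ of type $(16b)$ it is realised by
$$a|2j+2\rangle=\sqrt{F(j+1)}\,|2j\rangle~,~~
a|0\rangle=\sqrt{F(0)}\,|1\rangle$$
$$a|2j+1\rangle=\sqrt{F(-j-1)}\,|2j+3\rangle~~~~(j\geq0)\eqno(19)$$

We now determine all realisations with $m=d$ in which the $a_i$ and $N_i$ have
finite order, say at most $w$ and $v$. The key point is that the estimate
$(11)$ becomes uniform. Take $\psi=|n\rangle$, and let $B_r$ be the span of the
$|n'\rangle$ with $|n'-n|\leq r$. Then $(6)$ holds, and $(7)$ holds with $k=bv$
for every $n$. So $K$ does not depend on $n$, and every spectral projection of
$N_i$ has order at most $Kv$.

The projection onto $D^{\lambda}$ is a product of $d$ such projections. To get
the projection $\Pi$ onto a common eigenspace of all the $N_i$ and $M_i$, one
multiplies it by fewer than $w^d$ factors, each linear in some $M_i$. Hence
every $\Pi$ has rank at most $w^d$ and order at most $R=dKv+2w^{d+1}$.

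Choose $n$ with $\Pi|n\rangle\neq0$ and normalise this vector to $u$. Its
support in $\mathbb N^d$ has diameter at most $2R$. So $\Pi-|u\rangle\langle u|$
is a projection of smaller rank and of order at most $2R$. Repeating this for
each $\Pi$ gives an orthonormal basis of $D$ that consists of common
eigenvectors $u$ with supports of diameter at most $R'=2^{w^d}R$.

The matrix $|\langle n|u\rangle|^2$ has finitely many nonzero entries in each
row and column, and all its row and column sums equal one. Thus the nonzero
entries of any $h$ rows occupy at least $h$ columns, and vice versa. M. Hall's
theorem$^{11}$ states that a family of finite sets, any $h$ of which together
contain at least $h$ elements, has distinct representatives. It gives
injections from rows to columns and from columns to rows, both along nonzero
entries. The Schr\"oder-Bernstein construction combines them into a bijection
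$\pi$ from the basis onto $\mathbb N^d$ with $\langle\pi(u)|u\rangle\neq0$. The
unitary operator defined by
$$U|\pi(u)\rangle=u\eqno(20)$$
then has order at most $R'$.

The eigenvalues of $N_i$ and $M_i$ determine both the $i$-th chain and the
position in it. So a common eigenspace is spanned by the $|t,j)$ with $j$ fixed
and $t$ running through a class of identical components. Its basis vectors can
be labelled as
$$u_{t,j}=\sum_s(G_j)_{st}\,|s,j)$$
with unitary matrices $G_j$ that connect identical components only. Write
$\pi(t,j)$ for $\pi(u_{t,j})$ and $e_i$ for the $i$-th unit vector. Let
$\nu_{t,i}$ and $F_{t,i}$ be the data of the $i$-th chain of the $t$-th
component. Then $(14)$ and $(20)$ give
$$U^{\dagger}N_iU\,|\pi(t,j)\rangle=(j_i+\nu_{t,i})\,|\pi(t,j)\rangle$$
$$U^{\dagger}a_i^{\dagger}U\,|\pi(t,j)\rangle=\sqrt{F_{t,i}(j_i+1)}\,
\sum_s(G_{j+e_i}^{\dagger}G_j)_{st}\,|\pi(s,j+e_i)\rangle\eqno(21)$$
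Since $U$ has finite order and the square root never vanishes, the $a_i$ have
finite order exactly when there is a constant $C$ such that
$$|\pi(s,j+e_i)-\pi(t,j)|\leq C~~~{\rm whenever}~~
(G_{j+e_i}^{\dagger}G_j)_{st}\neq0\eqno(22)$$
Conversely, the operators $(21)$ are unitarily equivalent to a sum of
components for any choice of the data. So they satisfy $(1)$ and $(2)$, and
under $(22)$ they are of finite order.

Suppose no two components are identical. Then the $G_j$ are phases, which can
be absorbed in $U$, and $(22)$ says that $\pi$ is Lipschitz on each
$\Lambda_t$. An intertwiner between two such realisations must send
$U|\pi(t,j)\rangle$ to a multiple of $U'|\pi'(t,j)\rangle$. It therefore has
finite order exactly when $|\pi-\pi'|$ is bounded.

For one mode $U$ itself can be made explicit, by the factorisation argument of
Ref.12. Let $Q_c$ project onto the states with $n<c$, and let $U$ have order at
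most $\rho$, with $\rho\geq1$. For $c=\rho,3\rho,5\rho,\dots$ we have
$$Q_{c-\rho}\leq UQ_cU^{\dagger}\leq Q_{c+\rho}$$
and $UQ_cU^{\dagger}$ has rank $c$. So some unitary matrix acting on the states
$c-\rho\leq n<c+\rho$ conjugates $Q_c$ into $UQ_cU^{\dagger}$. Let $U_1$ be the
direct sum of these matrices. Then $U_1^{\dagger}U$ commutes with all these
$Q_c$, and so it too is block diagonal. We have proved the following.

{\bf Theorem 2.} {\it Let $q>0$, $q\neq1$ and $m=d$. The realisations in which
all $a_i$ and $N_i$ have finite order are exactly those given by $(21)$. The
data are finitely many components, a unitary $U$ of finite order, a bijection
$\pi$ from the labels $(t,j)$ onto $\mathbb N^d$, and unitary matrices $G_j$
mixing identical components, subject only to $(22)$. If the components are
distinct, one can take $G_j=1$. The components, together with the Lipschitz
bijection $\pi$ modulo bounded displacements, then classify the realisation up
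to unitaries of finite order. For $d=1$, $U$ is a product of two block-diagonal
unitaries with blocks of bounded size.}

Even a single Fock chain has a continuum of inequivalent realisations of order
three. Cut $\mathbb N$ into consecutive intervals of lengths $3h$,
$h=1,2,\dots$. On each interval let $\pi$ be either the identity or a zigzag,
which runs up through the residues $0$ modulo $3$, down through the residues
$1$, and up through the residues $2$. All steps have length at most three,
while a zigzag displaces some point by $2(h-1)$. By Theorem 2, choices that
differ on infinitely many intervals are inequivalent under unitaries of finite
order.

The hypotheses of Theorem 1 cannot be dropped. For $q=1$, the displaced
oscillator $a=\hat a+1$, $N=a^{\dagger}a$ has order one, and $N$ has no
eigenvector in $D$. For the other hypotheses take the Fock chain with $\nu=0$
and the vector
$$\xi=\sum_{j\geq0}\big([1][2]\cdots[j]\big)^{-1/2}\,|j)$$
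whose coefficients decrease faster than any exponential. For every exponential
polynomial $g$ it obeys
$$a\,g(N)\xi=g(N+1)\xi~,~~a^{\dagger}g(N)\xi=g(N-1)[N]\xi\eqno(23)$$
Let $\kappa_0,\kappa_1,\dots$ be the sequence $0,1,-1,2,-2,\dots$, and let
$V_k$ be the span of the vectors $N^rq^{\kappa_hN}\xi$ with $r+h\leq k$. A
nonzero $g$ of this kind has finitely many real zeros. So these vectors are
independent, and no combination of them is an eigenvector of $N$. Their span is
dense, because $\xi$ has no zero coefficient and one of $q^{\pm N}$ is bounded
with simple spectrum. By $(23)$, the operators $a,a^{\dagger},N$ map $V_k$ into
$V_{k+2}$.

Since $\dim V_k=(k+1)(k+2)/2$, a unitary map identifies all the $V_k$ with the
spaces $D_k$ of two ordinary oscillators. This gives a realisation of degree
two with $d=1$, $m=2$, for which $(12)$ fails. Adding further modes gives such
an example for every $m>d$. Keeping only the vectors with $r=0$ gives instead
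an operator $a$ of order two on a single ordinary oscillator. Its number
operator is defined on $D$ but does not preserve $D$, and again has no
eigenvector there.

The example with $m>d$ has finite degree, but we do not claim that it has
finite order. Whether finite order of the $a_i$ and $N_i$ forces $(12)$ when
$m>d$ is not decided here.

\bigskip
\noindent{\bf References}

\begin{enumerate}
\item A.J.Macfarlane, J.Phys. A22 (1989) 4581; L.C.Biedenharn, J.Phys. A22
(1989) L873.
\item A.P.Polychronakos, Mod.Phys.Lett. A5 (1990) 2325; X.-C.Song, J.Phys. A23
(1990) L821.
\item D.Gangopadhyay and A.P.Isaev, {\it On the harmonic oscillator realisation
of q-oscillators}, arXiv:hep-th/0701037.
\item M.Dore\v si\'c, S.Meljanac and M.Milekovi\'c, {\it Mappings of multimode
Bose algebra preserving number operators}, arXiv:hep-th/9402013; G.Fiore,
J.Math.Phys. 39 (1998) 3437.
\item R.A.Brandt and O.W.Greenberg, J.Math.Phys. 10 (1969) 1168; J.Katriel and
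A.I.Solomon, J.Phys. A24 (1991) 2093.
\item G.Rideau, Lett.Math.Phys. 24 (1992) 147; M.Chaichian, H.Grosse and
P.Pre\v snajder, J.Phys. A27 (1994) 2045; C.Quesne and N.Vansteenkiste,
arXiv:q-alg/9605041.
\item A.A.Andrianov, F.Cannata, J.-P.Dedonder and M.V.Ioffe, {\it Local
realizations of q-oscillators in quantum mechanics}, arXiv:hep-th/9604145.
\item S.C.Coutinho, {\it A Primer of Algebraic D-modules}, Cambridge University
Press (1995), Chapter 9.
\item S.Bera, A.Gupta, S.Mandal and S.Mukherjee, {\it Bernstein-type
inequalities for quantum algebras}, arXiv:2501.11399.
\item G.P\'olya and G.Szeg\H o, {\it Problems and Theorems in Analysis II},
Springer (1976), Part V, Problem 75.
\item M.Hall Jr., Bull.Amer.Math.Soc. 54 (1948) 922.
\item D.Gross, V.Nesme, H.Vogts and R.F.Werner, Commun.Math.Phys. 310 (2012)
419.
\end{enumerate}

\end{document}
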